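\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gi}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\argument}{\,\cdot\,}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\err}{err}

\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{prop}[rem]{Proposition}
\newtheorem{theo}[rem]{Theorem}
\newtheorem{cor}[rem]{Corollary}
\numberwithin{equation}{section}

\title{A short solution of a linear integral equation from the statistics
of infinitely divisible moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

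\begin{abstract}
The L\'evy density of the integrator of an infinitely divisible moving average
is recovered by solving $v(x)=\int g(s)\,w(h(s)x)\dx s$ for $w$ in a weighted
$L^2$-space. Gl\"uck, Roth and Spodarev showed that the operator on the right is
unitarily similar to a multiplication operator. We prove their theorem, under the
same hypothesis, by integrating Parseval's identity for a single dilation against
$g$. This needs neither a prior bound on the operator nor an approximation of
$w$. The criteria for existence and uniqueness and the $L^2$-error bounds for the
plug-in estimator follow.
\end{abstract}

\section{Introduction}

Let $\Lambda$ be a stationary, independently scattered, infinitely divisible
random measure on $\R^d$ with L\'evy density $v_0$. A $\Lambda$-integrable kernel
$f$ (see \cite{RR}) defines the moving average
$X(t)=\int_{\R^d}f(t-x)\,\Lambda(\mathrm{d}x)$, and $X(0)$ has the L\'evy density
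\begin{equation}\label{eq:levy}
 v_1(x)=\int_{\supp(f)}\frac{1}{|f(s)|}\,v_0\Big(\frac{x}{f(s)}\Big)\dx s,
 \qquad x\in\R^\times:=\R\setminus\{0\},
\end{equation}
where $\supp(f):=\{f\neq0\}$. Observations of $X$ give access to $v_1$. To
estimate $v_0$, one has to invert \eqref{eq:levy}.

\subsection*{Nonparametric estimation of $v_0$}

Simple kernels $f$ are treated in \cite{KRSW}, and a Mellin transform approach
for $d=1$ is given in \cite{BPW}. For general $f$ and $d$, Gl\"uck, Roth and
Spodarev \cite{GRS} characterize the solvability of \eqref{eq:levy} in weighted
$L^2$-spaces and bound the error of a plug-in estimator. These results rest on
their Theorem~3.4, which states that the Fourier transform of the group
$\R^\times$ turns the operator
\[
 (\Gi w)(x)=\int_{\supp(h)}g(s)\,w(h(s)x)\dx s
\]
into a multiplication operator. We reprove this theorem and derive from it the
solvability criteria and the error bounds. All references to \cite{GRS} use the
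numbering of its arXiv text.

\subsection*{Solution theory of the integral equation}

Let us recall the existing proofs. In \cite{GRS}, one describes the dual group of
$\R^\times$ and shows by Minkowski's integral inequality that $\Gi$ is bounded.
One then restricts to continuous $w$ with compact support, checks that $\Gi w$
lies in a suitable $L^1$-space, computes its transform, and extends the result by
continuity.

In analysis, $\Gi$ is called a Hausdorff operator. Mirotin \cite{M1,M2}
diagonalizes such operators on $L^2(\R^n)$, also by means of a prior norm bound,
a computation on a dense subspace and an extension. On the line, negative
dilations lead to a $2\times2$ matrix symbol, whose eigenvalues correspond to the
functions $m_\pm$ below; see also \cite{LM}. Lamouchi and Soltani
\cite[Section~3]{LS} treat weighted spaces, for positive dilations averaged
against a density, by reduction to the $L^2$ convolution theorem. One could
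likewise quote the convolution theorem for finite measures here, but that is the
assertion to be proved, written in logarithmic coordinates.

Our proof never applies a Fourier transform to $\Gi w$. We write down Parseval's
identity for one dilate $w(a\argument)$, put $a=h(s)$, and integrate against
$g(s)$. The resulting formula \eqref{eq:key} holds at once for every $w$ in the
space. It shows simultaneously that $\Gi w$ is defined, that $\Gi$ is bounded,
and that $\Gi$ is a multiplier. Thus the dual group, the separate norm estimate,
the dense subspace, the $L^1$-estimate and the extension step all drop out. We use
only Plancherel's theorem and the shift rule on $\R$, the Cauchy--Schwarz
inequality and Fubini's theorem.

The ingredients are classical. Defining an average of unitary operators through
inner products is standard in representation theory
\cite[Chapters~3 and~4]{Folland}, and our absolute convergence estimate is the
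one behind the duality proof of Minkowski's inequality. The transform, the symbol
and the estimator are those of \cite{GRS}. Our contribution is the shorter route
to their results.

\subsection*{Organization of the paper}

Section~\ref{sec:stat} fixes the notation and treats the inverse problem
\eqref{eq:levy}. Section~\ref{sec:general} contains the main result,
Theorem~\ref{theo:main}, and the solution theory. It uses nothing from
Section~\ref{sec:stat} except Section~\ref{subsec:notation}.

\section{Estimation of the L\'evy density of the integrator}\label{sec:stat}

\subsection{Notation}\label{subsec:notation}

Fix $c\in\R$, put $\sigma:=(c+1)/2$, and consider the complex Hilbert spaces
\[
 H:=L^2(\R^\times,|x|^c\dx x),\qquad
 K:=L^2\Big(\R^\times,\frac{\mathrm{d}y}{|y|}\Big).
\]
Their elements are represented by Borel functions, and inner products are linear
in the first argument.

Let $(\F_+\varphi)(\xi)=\int_\R e^{-i\xi t}\varphi(t)\dx t$, extended to
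$L^2(\R)$ as usual. We need two facts about it \cite[Chapter~9]{Rudin}: the
operator $(2\pi)^{-1/2}\F_+$ is unitary on $L^2(\R)$, and
\begin{equation}\label{eq:shift}
 \F_+[\varphi(\argument+b)](\xi)=e^{ib\xi}(\F_+\varphi)(\xi)
 \qquad\text{in }L^2(\R),\quad b\in\R.
\end{equation}
For $\alpha\ge0$, the Sobolev space $H^\alpha(\R)$ consists of all
$\varphi\in L^2(\R)$ for which
$\|\varphi\|_{H^\alpha}^2:=\int_\R(1+\xi^2)^\alpha|(\F_+\varphi)(\xi)|^2\dx\xi$
is finite.

For $w\in H$, put $(\M w)(x):=|x|^\sigma w(x)$ and define $Tw$ on the two
half-lines by
\begin{equation}\label{eq:T}
 w_\pm(t):=(\M w)(e^t)\pm(\M w)(-e^t),\qquad
 (Tw)(\pm e^\xi):=\frac{1}{2\sqrt\pi}\,(\F_+w_\pm)(\xi).
\end{equation}
The map $T:H\to K$ is unitary (Proposition~\ref{prop:T}). It is the operator
$\frac{1}{2\sqrt\pi}\F_\times\M$ of \cite{GRS}: substituting $x=\pm e^t$ in the
integral formula for $\F_\times$ given there yields \eqref{eq:T}. Finally, let
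\[
 N_\alpha(w)^2:=\frac1{2\pi}\Big(\|(\M w)(\exp(\argument))\|_{H^\alpha}^2
 +\|(\M w)(-\exp(\argument))\|_{H^\alpha}^2\Big)\in[0,\infty].
\]
So $N_\alpha(w)<\infty$ means that both functions $(\M w)(\pm\exp(\argument))$
belong to $H^\alpha(\R)$.

\subsection{The inverse problem}

Let $\beta\in\R$, and let $u(x)=|x|^\beta$ or $u(x)=\sgn(x)|x|^\beta$. Since $u$
is multiplicative, \eqref{eq:levy} is equivalent to
\begin{equation}\label{eq:stat}
 (uv_1)(x)=\int_{\supp(f)}\frac{u(f(s))}{|f(s)|}\,
 (uv_0)\Big(\frac{x}{f(s)}\Big)\dx s .
\end{equation}
In the rest of this section we assume that
\begin{equation}\label{eq:int-f}
 \int_{\supp(f)}|f(s)|^{\beta+\frac{c-1}{2}}\dx s<\infty,
\end{equation}
and we set
\begin{align*}
 m_{f,+}(\xi)&:=\int_{\supp(f)}u(f(s))\,|f(s)|^{\frac{c-1}{2}-i\xi}\dx s,\\
 m_{f,-}(\xi)&:=\int_{\supp(f)}u(f(s))\,|f(s)|^{\frac{c-1}{2}-i\xi}\sgn f(s)\dx s,
\end{align*}
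and $\mu_f(\pm e^\xi):=m_{f,\pm}(\xi)$ for $\xi\in\R$.

\begin{theo}[{\cite[Theorem~2.1]{GRS}}]\label{theo:stat}
Regard \eqref{eq:stat} as an equation for $uv_0\in H$.
\begin{enumerate}[(a)]
\item It has at most one solution for every $uv_1\in H$ if and only if $m_{f,+}$
and $m_{f,-}$ are both non-zero almost everywhere.
\item It has a solution for every $uv_1\in H$ if and only if $\inf|m_{f,+}|>0$
and $\inf|m_{f,-}|>0$.
\item Let $\alpha\ge0$, $\gamma>0$ and
$|m_{f,\pm}(\xi)|\ge\gamma/(1+|\xi|^\alpha)$ for all $\xi\in\R$. If $uv_1\in H$
and $N_\alpha(uv_1)<\infty$, it has exactly one solution.
\end{enumerate}
\end{theo}

\begin{proof}
Put $h=1/f$ and $g=u(f)/|f|$ on $\supp(f)$, and $g=h=0$ elsewhere. Then
\eqref{eq:stat} is equation \eqref{eq:main} below, and
$g|h|^{-\sigma+i\xi}=u(f)|f|^{\frac{c-1}{2}-i\xi}$ on $\supp(f)$. Hence
\eqref{eq:int-f} is condition \eqref{eq:int}, and $\mu_f$ is the function $\mu$
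in \eqref{eq:mu}. Now apply Corollaries~\ref{cor:inj-sur} and~\ref{cor:sobolev}.
\end{proof}

\begin{rem}
In \cite[Theorem~2.1(c)]{GRS}, the Sobolev condition is printed for
$t\mapsto|t|^\sigma(uv_1)(\pm e^t)$. The intended weight is $e^{\sigma t}$, as in
(c) above and in \cite[Corollary~3.6]{GRS}, from which that statement is derived.
The literal reading is false. Take $d=c=1$, $u(x)=x$,
$f(s)=e^{-s}\one_{\{s>0\}}$ and $(uv_1)(x)=x^{-2}\one_{\{x>1\}}$. Then
$m_{f,\pm}(\xi)=(1-i\xi)^{-1}$ and $te^{-2t}\one_{\{t>0\}}\in H^1(\R)$, so the
printed hypotheses hold with $\alpha=\gamma=1$. But
$T(uv_1)(\pm e^\xi)=(2\sqrt\pi\,(1+i\xi))^{-1}$, so $|T(uv_1)/\mu_f|$ is a
positive constant. By Theorem~\ref{theo:main}, there is no solution in $H$.
\end{rem}

\subsection{An estimator for $v_0$}

Suppose that $uv_0\in H$ and that $\mu_f\ne0$ almost everywhere. Given an
$H$-valued estimator $\widehat{uv_1}$ based on $n$ observations and a level
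$a_n>0$, the estimator of \cite{GRS} is
\[
 \widehat{uv_0}:=T^{-1}\Big(\frac{\one_{\{|\mu_f|>a_n\}}}{\mu_f}\,
 T\widehat{uv_1}\Big).
\]
Write $\err_j^2(n):=\E\|\widehat{uv_j}-uv_j\|_H^2$ for $j=0,1$, and
\[
 b(a):=\Big\|\one_{\{|\mu_f|\le a\}}\frac{T(uv_1)}{\mu_f}\Big\|_K,\qquad a>0.
\]

\begin{theo}\label{theo:error}
We have
\[
 \err_0^2(n)\le\frac{\err_1^2(n)}{a_n^2}+b(a_n)^2 .
\]
If $a_n\to0$ and $\err_1(n)/a_n\to0$, then $\err_0(n)\to0$.
\end{theo}

This implies the bound $\err_0(n)\le\err_1(n)/a_n+b(a_n)$ of
\cite[Theorem~2.7]{GRS}. The proof is the usual orthogonal splitting for spectral
cut-off estimators; compare \cite{BCJ}.

\begin{proof}
Theorem~\ref{theo:main} gives $T(uv_1)=\mu_f\,T(uv_0)$, and therefore
\[
 T(\widehat{uv_0}-uv_0)=
 \begin{cases}
  T(\widehat{uv_1}-uv_1)/\mu_f&\text{on }\{|\mu_f|>a_n\},\\
  -T(uv_1)/\mu_f&\text{on }\{|\mu_f|\le a_n\}.
 \end{cases}
\]
Take squared norms and expectations. Since $T(uv_1)/\mu_f=T(uv_0)\in K$,
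dominated convergence shows that $b(a)\to0$ as $a\to0$.
\end{proof}

\begin{cor}[{\cite[Corollary~2.9]{GRS}}]
Let $0<\alpha_1<\alpha_2$, $\gamma>0$ and $p:=\alpha_2/\alpha_1$. If
$|m_{f,\pm}(\xi)|\ge\gamma/(1+|\xi|^{\alpha_1})$ for all $\xi\in\R$ and
$N_{\alpha_2}(uv_1)<\infty$, then
\[
 \err_0(n)\le\frac{\err_1(n)}{a_n}+(2/\gamma)^p\,N_{\alpha_2}(uv_1)\,a_n^{p-1}.
\]
\end{cor}

\begin{proof}
On $\{|\mu_f|\le a_n\}$ we have $|\mu_f|^{-1}\le a_n^{p-1}|\mu_f|^{-p}$. So
\eqref{eq:source} below, with $\alpha=\alpha_1$, bounds $b(a_n)$ by the second
summand.
\end{proof}

\section{The general integral equation}\label{sec:general}

\subsection{The setting}

Let $g,h:\R^d\to\R$ be measurable and let $S:=\supp(h)$. For given $v\in H$, we
look for $w\in H$ with
\begin{equation}\label{eq:main}
 v(x)=(\Gi w)(x):=\int_S g(s)\,w(h(s)x)\dx s
 \qquad\text{for almost all }x\in\R^\times .
\end{equation}
As in \cite{GRS}, the only hypothesis is
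\begin{equation}\label{eq:int}
 C:=\int_S|g(s)|\,|h(s)|^{-\sigma}\dx s<\infty .
\end{equation}
For $a\in\R^\times$ and $\xi\in\R$, put
\[
 \chi_a(e^\xi):=|a|^{-\sigma+i\xi},\qquad
 \chi_a(-e^\xi):=|a|^{-\sigma+i\xi}\sgn a .
\]
The symbol of $\Gi$ is
\begin{equation}\label{eq:mu}
 \mu(y):=\int_S g(s)\,\chi_{h(s)}(y)\dx s\quad(y\in\R^\times),\qquad
 m_\pm(\xi):=\mu(\pm e^\xi).
\end{equation}
These are the functions $\mu$ and $m_\pm$ of \cite{GRS}. Since
$|\chi_a|=|a|^{-\sigma}$, we have $|\mu|\le C$, and $\mu$ is continuous by
dominated convergence.

\subsection{The transform of a single dilation}

\begin{prop}\label{prop:T}
The map $T:H\to K$ is unitary. For $w\in H$, $a\in\R^\times$ and $\alpha\ge0$,
\begin{gather}
 T[w(a\argument)]=\chi_a\,Tw,\label{eq:dilation}\\
 \int_{\R^\times}(1+\log^2|y|)^\alpha\,|(Tw)(y)|^2\,\frac{\mathrm{d}y}{|y|}
 =N_\alpha(w)^2.\label{eq:sobolev}
\end{gather}
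\end{prop}

\begin{proof}
Put $\varphi(t)=(\M w)(e^t)$ and $\psi(t)=(\M w)(-e^t)$. The substitution
$x=\pm e^t$ shows that $w\mapsto(\varphi,\psi)$ is unitary from $H$ onto
$L^2(\R)\oplus L^2(\R)$, and $y=\pm e^\xi$ identifies $K$ with the same space. In
these coordinates, $T$ is the unitary map
$(\varphi,\psi)\mapsto(\varphi+\psi,\varphi-\psi)/\sqrt2$ followed by
$(2\pi)^{-1/2}\F_+$ in each component. So $T$ is unitary, and \eqref{eq:sobolev}
follows from the parallelogram law.

Replacing $w$ by $w(a\argument)$ with $a>0$ replaces $w_\pm$ by
$a^{-\sigma}w_\pm(\argument+\log a)$. Replacing $w$ by $w(-\argument)$ replaces
$w_\pm$ by $\pm w_\pm$. Together with \eqref{eq:shift}, this gives
\eqref{eq:dilation}.
\end{proof}

\subsection{Solution theory}

We now integrate \eqref{eq:dilation}. The result contains both Proposition~3.1
and Theorem~3.4 of \cite{GRS}.

\begin{theo}\label{theo:main}
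Assume \eqref{eq:int} and let $w\in H$. Then the integral $(\Gi w)(x)$ converges
absolutely for almost all $x$, and
\[
 \Gi w=T^{-1}(\mu\,Tw).
\]
In particular, $\Gi$ is a bounded operator on $H$ with
$\|\Gi\|\le\sup|\mu|\le C$, and $T\Gi T^{-1}$ is multiplication by $\mu$.
\end{theo}

\begin{proof}
Let $B$ be a Borel subset of a compact set in $\R^\times$, so that
$z:=\one_B\in H$. As $T$ is unitary, \eqref{eq:dilation} gives
\begin{equation}\label{eq:parseval}
 \int_B w(ax)\,|x|^c\dx x
 =\int_{\R^\times}\chi_a\,Tw\,\overline{Tz}\;\frac{\mathrm{d}y}{|y|}
 \qquad\text{for every }a\in\R^\times .
\end{equation}
We have $\|w(a\argument)\|_H=\|\chi_aTw\|_K=|a|^{-\sigma}\|w\|_H$. By the
Cauchy--Schwarz inequality, the modulus of either integrand therefore has
integral at most $|a|^{-\sigma}\|w\|_H\|z\|_H$.

Put $a=h(s)$ in \eqref{eq:parseval}, multiply by $g(s)$ and integrate over $S$.
By \eqref{eq:int}, both double integrals converge absolutely. Fubini's theorem
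shows that $(\Gi w)(x)$ converges absolutely for almost all $x\in B$, that
$\Gi w$ is integrable on $B$, and that
\begin{equation}\label{eq:key}
 \int_B(\Gi w)(x)\,|x|^c\dx x
 =\langle\mu\,Tw,Tz\rangle_K
 =\int_B\big(T^{-1}(\mu\,Tw)\big)(x)\,|x|^c\dx x .
\end{equation}
The last step uses that $\mu$ is bounded and $T$ is unitary. Since $B$ is
arbitrary, the two integrands agree almost everywhere.
\end{proof}

Note that \eqref{eq:parseval} is an equality of numbers for every $a$, so no null
sets depending on $s$ occur. The theorem also shows that $\Gi w$ does not depend
on the representative of $w$.

With $W=Tw$ and $V=Tv$, equation \eqref{eq:main} has become $\mu W=V$.

\begin{cor}[{\cite[Corollary~3.5]{GRS}}]\label{cor:inj-sur}
Assume \eqref{eq:int}.
\begin{enumerate}[(a)]
\item $\Gi$ is injective if and only if $m_+$ and $m_-$ are both non-zero almost
everywhere.
\item $\Gi$ is surjective if and only if it is bijective, and this holds if and
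only if $\inf|m_+|>0$ and $\inf|m_-|>0$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The solutions of $\mu W=0$ are the $W\in K$ that vanish outside $\{\mu=0\}$.
A non-zero one exists exactly when this set has positive measure.

(b) If $\inf|\mu|>0$, multiplication by $1/\mu$ is a bounded inverse. Let
$\inf|\mu|=0$. For each $k\ge1$ the set $\{|\mu|<4^{-k}\}$ is open and non-empty,
so there is a unit vector $V_k\ge0$ in $K$ that vanishes outside it. Put
$V:=\sum_k2^{-k}V_k\in K$. If $\mu W=V$, then $|W|\ge4^k\,2^{-k}V_k$, and hence
$\|W\|_K\ge2^k$ for all $k$. So there is no solution $W\in K$.
\end{proof}

\begin{cor}[{cf.\ \cite[Corollary~3.6]{GRS}}]\label{cor:sobolev}
Assume \eqref{eq:int}. Let $\alpha\ge0$, $\gamma>0$ and
$|m_\pm(\xi)|\ge\gamma/(1+|\xi|^\alpha)$ for all $\xi\in\R$. Then
\begin{equation}\label{eq:source}
 \big\|\,|\mu|^{-p}\,Tv\big\|_K\le(2/\gamma)^p\,N_{p\alpha}(v)
 \qquad\text{for all }v\in H,\ p\ge1 .
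\end{equation}
If $N_\alpha(v)<\infty$, then \eqref{eq:main} has exactly one solution $w\in H$,
namely $w=T^{-1}(Tv/\mu)$.
\end{cor}

\begin{proof}
The hypothesis gives $|\mu(y)|^{-1}\le(2/\gamma)(1+\log^2|y|)^{\alpha/2}$, so
\eqref{eq:source} follows from \eqref{eq:sobolev}. If $N_\alpha(v)<\infty$, the
case $p=1$ shows that $Tv/\mu\in K$. Since $\mu$ has no zeros, this is the only
solution of $\mu W=Tv$.
\end{proof}

\begin{rem}
As $g$ is real, $\Gi$ commutes with taking real and imaginary parts. Hence it is
injective, or surjective, on the real functions in $H$ exactly when it is so on
$H$, and a unique solution for a real $v$ is real. The solvability criteria above
therefore hold over the real field as well.
\end{rem}

\end{document}
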